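\documentclass[11pt,a4paper]{article}
\usepackage[body={16.5cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\check R}
\newcommand{\vac}{|0\rangle}
\newcommand{\bm}{{\boldsymbol m}}

\begin{document}

\title{Factorization of $R$-matrices for Kirillov--Reshetikhin modules\\ of arbitrary quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $R$-matrix of two Kirillov--Reshetikhin modules with arbitrary complex weights, attached to the same node of any twisted or untwisted quantum affine algebra. We prove that it is the product of two triangular operators, which are its own values at two degenerate points, and we express these operators through Baxter polynomials. For symmetric tensor representations of the orthogonal and symplectic algebras, and for all cominuscule nodes, we obtain a closed formula in terms of $q$-exponentials and $q$-Pochhammer symbols. This extends the factorization found by Bosnjak and Mangazeev for symmetric tensor representations of $U_q(\widehat{sl_n})$.
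\end{abstract}

\section{Introduction}

Integrable spin chains and vertex models are built from solutions of the Yang--Baxter equation, and most trigonometric solutions come from representations of quantum affine algebras \cite{Dr,Ji}. For a generic pair of simple modules the $R$-matrix is unique up to a factor, but it is rarely easy to write down. Fusion \cite{KRS} requires integer weights. The spectral decomposition \cite{DGZ,DGZ2} gives the eigenvalues and leaves the projectors implicit. The universal $R$-matrix \cite{TK,Da98,Da00} is an infinite product.

For symmetric tensor representations of $U_q(\widehat{sl_n})$ a much simpler answer exists. Extending the results of \cite{Man,KMMO}, Bosnjak and Mangazeev \cite{BM} showed that the $R$-matrix with arbitrary complex weights is a product of two triangular matrices. Each of them is the $R$-matrix at a special value of the spectral parameter, with one weight shifted. This formula underlies the theory of coloured vertex models \cite{BW}, and it has an analogue for $sl(m|n)$ \cite{ABW}. It was suggested in \cite{BM} that other Lie algebras might admit a similar factorization.

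In this paper we prove that they do. Symmetric tensors are replaced by the Kirillov--Reshetikhin modules attached to an arbitrary node of an arbitrary quantum affine algebra. Their continuation to complex weights is a family of modules $M(s,t)$, in which $t/s$ is the exponentiated weight and $t$ is the spectral parameter. We show that in suitable bases the $R$-matrix of $M(s,t)\otimes M(u,v)$ satisfies
\begin{equation}\label{main}
\R(s,t;u,v)=\R(s,t;s,v)\,\R(s,t;u,t).
\end{equation}
The right factor is lower triangular and is a ratio of Baxter polynomials. The left factor is the adjoint of an operator of the same kind. For symmetric tensors of all classical types, and for cominuscule nodes including those of $E_6$ and $E_7$, we compute both factors in closed form.

The idea of splitting an $R$-matrix into operators which permute parameters is due to Derkachov \cite{Der}, see also \cite{DM}. In the rational orthogonal case a four-factor version was found in \cite{CDI}, and a formula for symmetric traceless tensors in \cite{DFO}. The modules $M(s,t)$ are the asymptotic modules of \cite{HJ,Z1}, and our Baxter polynomials are the $T$-series of Frenkel and Hernandez \cite{FH}. The work closest to ours is that of Zhang \cite{Z2,Z3}. For untwisted algebras he factorized the coproduct of the $T$-series, proved that the resulting Theta series are polynomial, and used them to decompose $R$-matrices with one finite-dimensional factor. Our operator $X$ below is essentially a Theta series multiplied by a Baxter polynomial. To our knowledge, formula \eqref{main} and the closed formula of Section 6 are new beyond the symmetric tensors of type $A$ and their duals.

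The paper is organized as follows. Section 2 fixes the notation and states the known results which we use. In Section 3 we construct the modules with complex weights and their Baxter polynomials. In Section 4 we compute the operator which permutes $s$ and $u$. In Section 5 we obtain the second factor by duality, prove \eqref{main} and pass to finite-dimensional modules. Section 6 contains the closed formula. We compare it with known results in Section 7 and conclude in Section 8.

\section{The quantum affine algebra}

Throughout, $q$ is a transcendental complex number. Let $U$ be a twisted or untwisted quantum affine algebra of level zero, with generators $e_j,f_j,k_j^{\pm1}$, $j=0,\dots,n$, and coproduct
\begin{equation}\label{cop}
\Delta(e_j)=e_j\otimes1+k_j\otimes e_j,\qquad \Delta(f_j)=f_j\otimes k_j^{-1}+1\otimes f_j,\qquad \Delta(k_j)=k_j\otimes k_j .
\end{equation}
The nodes are numbered as in Drinfeld's realization, and $\g$ is the simple Lie algebra with nodes $1,\dots,n$. We write $q_j=q^{(\alpha_j,\alpha_j)/2}$ and denote by $\Lambda_+$ the set of sums $\beta=\sum_{j\ge1}\beta_j\alpha_j$ with $\beta_j\in\Z_{\ge0}$. The algebra $U$ is graded by weights of $\g$. It also has a $\Z$-grading with $\deg e_0=-\deg f_0=1$, the other generators having degree zero.

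We use the Drinfeld generators $x^\pm_{j,r}$ and the series $\psi_j^\pm(z)=\sum_{m\ge0}\psi^\pm_{j,\pm m}z^{\pm m}$, where $1\le j\le n$ and $r\in\Z$, together with the corresponding triangular decomposition \cite{Beck,Da15}. Here $x^+_{j,0}=e_j$, $x^-_{j,0}=f_j$, $\psi^\pm_{j,0}=k_j^{\pm1}$, and we put $x_j^\pm(z)=\sum_r x^\pm_{j,r}z^r$. The modes are labelled so that $x^\pm_{j,r}$ has degree $r\nu_j$. The number $\nu_j$ is the order of the twist for long roots of twisted algebras other than $A_{2n}^{(2)}$, and is $1$ in all other cases.

We need only three features of the relations. The series $\psi_j^\pm(z)$ commutes with $x^-_l(w)$ up to a scalar series. Next,
\begin{equation}\label{xx}
[x^+_{j,r},x^-_{l,r'}]=\delta_{jl}\,\frac{\psi^+_{j,r+r'}-\psi^-_{j,r+r'}}{q_j-q_j^{-1}} .
\end{equation}
Finally, the (twisted) quantum Cartan matrices are invertible. Hence there are linear combinations $h_{j,m}$, $m\ge1$, of the commuting coefficients of the series $\log(k_l^{-1}\psi_l^+(z))$ such that
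\begin{equation}\label{hx}
[h_{j,m},x^\pm_{l,r}]=\pm\delta_{jl}\,x^\pm_{l,r+m}.
\end{equation}

All our modules have the form $V=\bigoplus_{\beta\in\Lambda_+}V[\beta]$, where $V[\beta]$ is a finite-dimensional weight space lying at \emph{depth} $\beta$ below the highest weight, and $V[0]$ is spanned by a vector $\vac$. The eigenvalues $\Psi_j(z)$ of $\psi_j^\pm(z)$ on $\vac$ form the highest $\ell$-weight. We write $\bar h_{j,m}$ for $h_{j,m}$ minus its eigenvalue on $\vac$. A map is \emph{normalized} if it sends $\vac$ to $\vac$.

On each $V[\beta]$ the modes $x^\pm_{j,r}$ with $r<0$ are linear combinations of those with $r\ge0$. Indeed, all the modes span a finite-dimensional space on which $\operatorname{ad}h_{j,1}$ is surjective, hence bijective, and the span of the nonnegative modes is stable under it.

An operator on $V\otimes V'$ has \emph{order} $\gamma$ if it adds $\gamma$ to the depth of the first factor. It is \emph{lower triangular} if it is a sum $Y=\sum_{\gamma\in\Lambda_+}Y_\gamma$ of operators of order $\gamma$, and then $Y_0$ is its diagonal part. By a theorem of Damiani \cite{Da98,Da00},
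\begin{equation}\label{Dh}
\Delta(h_{j,m})=h_{j,m}\otimes1+1\otimes h_{j,m}+\text{terms of order }\gamma\in\Lambda_+\setminus\{0\}.
\end{equation}
In particular, highest $\ell$-weights multiply under tensor products. Commuting \eqref{Dh} with \eqref{cop} we get, for $r\ge0$,
\begin{equation}\label{Dx}
\Delta(x^+_{j,r})=x^+_{j,r}\otimes1+\cdots,\qquad \Delta(x^-_{j,r})=1\otimes x^-_{j,r}+\cdots,
\end{equation}
where the orders of the omitted terms exceed that of the displayed term by nonzero elements of $\Lambda_+$.

Now fix a node $i\in\{1,\dots,n\}$. Let $L(s,t)$ be the simple module with highest $\ell$-weight
\begin{equation}\label{Psi}
\Psi_i(z)=\frac{s^{-1}-sz}{t^{-1}-tz},\qquad \Psi_j(z)=1\quad(j\ne i).
\end{equation}
We call $\kappa=t/s$, the eigenvalue of $k_i$ on $\vac$, the \emph{weight} of this module. Put $p=q_i$, except for the short root of $A_{2n}^{(2)}$, where $p=q_i^2$. For $\kappa=p^l$ with $l\in\Z_{\ge0}$, the module $L(s,t)$ is the Kirillov--Reshetikhin module $W_l$ with spectral parameter $t$. The following facts are known for all affine types.
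\begin{itemize}
\item[(a)] $W_l$ is finite-dimensional. A simple finite-dimensional module with the same highest weight as $W_1$ is $W_1$ with some spectral parameter \cite{CP,CP2}.
\item[(b)] For fixed $\beta$, the dimension of $W_l[\beta]$ is bounded as $l\to\infty$ \cite{H06,H10}.
\item[(c)] A tensor product of simple finite-dimensional modules is simple for generic values of the spectral parameters \cite{KaSo,Kas}.
\end{itemize}
When $\nu_i>1$ we fix $\nu_i$-th roots of the parameters $s,t,\dots$, and the words ``rational'' and ``Laurent polynomial'' refer to these roots.

\section{Complex weights and Baxter polynomials}

We first realize the modules \eqref{Psi} on a single vector space. Put $t=1$, let $s$ be an indeterminate, and let $y$ be a polynomial in the $x^-_{l,r}$. Moving $x_j^+(z)$ to the right with the help of \eqref{xx}, we find
\begin{equation}\label{move}
x_j^+(z)\,y\vac=(s^{-1}-sz)^{\delta_{ij}}\,y_j(z)\vac ,
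\end{equation}
where the coefficients of $y_j(z)$ are polynomials in the $x^-_{l,r}$ which do not depend on $s$.

In a simple module, $y\vac=0$ if and only if $\vac$ has coefficient zero in all vectors $x^+_{j_1}(z_1)\cdots x^+_{j_k}(z_k)\,y\vac$. By \eqref{move}, this coefficient is $\prod_{j_b=i}(s^{-1}-sz_b)$ times a series independent of $s$. Looking at the lowest power of $s$, we see that it vanishes exactly when that series does. So the linear relations among the vectors $y\vac$ do not depend on $s$, and $L(s,1)$ is realized on a fixed space $\M=\bigoplus_\beta\M[\beta]$. The $x^-_{j,r}$ act on $\M$ by constant matrices, and the other generators act by Laurent polynomials in $s$.

The dimension of $\M[\beta]$ is the rank over $\C(s)$ of the matrix formed by the above coefficients. A nonzero minor remains nonzero at $s=p^{-l}$ for all large $l$, and there the rank is $\dim W_l[\beta]$. By (b) we conclude that $\M[\beta]$ is finite-dimensional and that
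\begin{equation}\label{stable}
\dim\M[\beta]=\dim W_l[\beta]\qquad\text{for all large }l .
\end{equation}

We can now give $s$ any nonzero value, and we call the resulting module $M(s,1)$. Let $M(s,t)$ be obtained from $M(s/t,1)$ by multiplying the action of each element of degree $r$ by $t^{2r/\nu_i}$. This module is generated by $\vac$ and has $L(s,t)$ as its simple quotient. Its matrices are Laurent polynomials in $s,t$, and the action of $U_q(\g)$ depends only on the weight $t/s$. The operators $x^-_{j,r}$ and $\bar h_{j,m}$ do not depend on $s$. By \eqref{move} the same is true of $x^+_{j,r}$ for $j\ne i$, while
\begin{equation}\label{eta}
x^+_{i,r}=s\,\eta_r-s^{-1}\eta_{r+1}
\end{equation}
with operators $\eta_r$ independent of $s$.

We call parameters \emph{generic} if they are independent indeterminates, and we then extend scalars accordingly. Every product $M(s_1,t_1)\otimes\dots\otimes M(s_k,t_k)$ with generic parameters is simple. Indeed, simplicity means that each weight space is spanned by monomials in the $x^-$ applied to $\vac$, and that its vectors are distinguished by the monomials in the $x^+$ which map it to depth zero. At a given depth, both conditions say that some minor is nonzero, and these minors are Laurent polynomials in the parameters. By \eqref{stable} and (c), the conditions hold when all weights are $p^l$ with $l$ large and the $t_b$ are in general position. So they hold generically.

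Consequently, two generic products with the same highest $\ell$-weight are related by a unique normalized isomorphism, whose entries are rational in the parameters. In particular we have the $R$-matrix
\begin{equation}
\R(s,t;u,v):\ M(s,t)\otimes M(u,v)\to M(u,v)\otimes M(s,t).
\end{equation}

Following \cite{FH}, for any module $V$ we define an operator on $V[\beta]$ by
\begin{equation}\label{Q}
Q_j(z)=z^{\beta_j}\exp\Big(\sum_{m\ge1}\frac{\bar h_{j,m}}{m}\,z^{-2m}\Big).
\end{equation}
By \eqref{hx} it commutes with $x^\pm_{l,r}$ for $l\ne j$, and
\begin{equation}\label{Qx}
Q_j(z)\,x^-_{j,r}=(z\,x^-_{j,r}-z^{-1}x^-_{j,r+1})\,Q_j(z),\qquad
x^+_{j,r}\,Q_j(z)=Q_j(z)\,(z\,x^+_{j,r}-z^{-1}x^+_{j,r+1}).
\end{equation}
If $V$ is generated by $\vac$, the first relation shows that $Q_j(z)$ is a Laurent polynomial of the form $z^{\beta_j}+\dots+z^{-\beta_j}B$. We call it the \emph{Baxter polynomial} of $V$. The operator $B$ acts on monomials in the $x^-$ by shifting the modes at the node $j$, up to a sign. So it is surjective, hence invertible. On $M(s,t)[\beta]$ the operator $Q_j(z)$ does not depend on $s$, and its eigenvalues are therefore
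\begin{equation}\label{roots}
\prod_{k=1}^{\beta_j}\big(z-c_k\,t^{2\nu_j/\nu_i}z^{-1}\big),\qquad c_k\in\C^\times .
\end{equation}
We write $Q=Q_i$, and we denote by $\mathcal C$ the countable set of all constants $c_k$ which occur for $j=i$. On a tensor product of modules $M$, the series $Q(z)$ terminates for generic parameters, and hence for all parameters.

Let us substitute \eqref{eta} into \eqref{Qx} and compare powers of $s$. We get $\eta_rQ(z)=Q(z)(z\eta_r-z^{-1}\eta_{r+1})$. At $z=s$ this reads $Q(s)\,x^+_{i,r}=\eta_r\,Q(s)$ on $M(s,t)$. Since the $\eta_r$ do not depend on $s$, the map
\begin{equation}\label{tau}
Q(s)\,Q(u)^{-1}:\ M(s,t)\to M(u,t)
\end{equation}
commutes with all $x^+_{j,r}$. For generic $u$ the target is simple, so \eqref{tau} is the only normalized map commuting with the $x^+_{j,r}$, $r\ge0$. For the same reason, the maximal submodule of $M(s,t)$ is $\ker Q(s)$, for every value of $s$.

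\section{Permutation of parameters}

In this section the parameters are generic. The highest $\ell$-weight of $M(s,t)\otimes M(u,v)$ is symmetric in $s$ and $u$, so there is a unique normalized isomorphism
\begin{equation}
F(s,t;u,v):\ M(s,t)\otimes M(u,v)\to M(u,t)\otimes M(s,v).
\end{equation}
Our aim is to compute it.

We start with a separation argument of the kind used in \cite{H22}. Let $H$ be a linear combination of the $\bar h_{j,m}$. By \eqref{Dh} it acts on both sides by lower triangular operators. They have the same diagonal part $H_0$, which depends only on $t$ and $v$. The joint eigenvalues of the diagonal parts of all $\bar h_{j,m}$ on a block $\M[\beta]\otimes\M[\beta']$ determine $\beta$ and $\beta'$. Indeed, by \eqref{roots} the corresponding eigenvalue of $Q_j(z)$ has $\beta_j$ factors involving $t$ and $\beta'_j$ factors involving $v$. So, after fixing the total depth, we can choose $H$ in such a way that $H_0$ has no eigenvalue common to two different blocks.

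Suppose that $YH'=H''Y$, where $H'$ and $H''$ are lower triangular with diagonal part $H_0$. For any $\beta^0$, the sum of the blocks with $\beta-\beta^0\in\Lambda_+$ is stable under $H'$ and $H''$. For both operators it is the sum of the generalized eigenspaces belonging to the same set of eigenvalues. Hence $Y$ preserves it, which means that $Y$ is lower triangular. Moreover,
\begin{equation}\label{rec}
[H_0,Y_\gamma]=\sum_{0<\gamma'\le\gamma}\big(Y_{\gamma-\gamma'}H'_{\gamma'}-H''_{\gamma'}Y_{\gamma-\gamma'}\big),
\end{equation}
and $\operatorname{ad}H_0$ is invertible over $\C(t,v)$ on operators of order $\gamma\ne0$. Thus $Y$ is determined by $Y_0$.

In particular, $F$ is lower triangular. By \eqref{Dx}, its diagonal part commutes with $x^+_{j,r}\otimes1$ and with $1\otimes x^-_{j,r}$ for $r\ge0$. The first property identifies it with \eqref{tau} on $\M\otimes\vac$. Since the $x^-$ act in the same way on $M(u,v)$ and $M(s,v)$, the second property then gives
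\begin{equation}\label{F0}
F_0=Q(s)\,Q(u)^{-1}\otimes1 .
\end{equation}

Next we find how the action of $H$ on $M(s,t)\otimes M(u,v)$ depends on $s$ and $u$. For this we add an auxiliary factor, first on the left. The map
$$F_{12}:\ M(a,b)\otimes M(s,t)\otimes M(u,v)\to M(s,b)\otimes M(a,t)\otimes M(u,v)$$
commutes with $H$. Both operators are triangular with respect to the depth of the first factor, so we can take their matrix elements between the vectors $\vac$ of this factor separately. By \eqref{F0}, $F_{12}$ becomes the identity. By \eqref{Dh}, $H$ becomes $H$ acting on the other two factors. Therefore the action of $H$ on $M(s,t)\otimes M(u,v)$ does not depend on $s$. We denote it by $H^{(u)}$.

Now we put the auxiliary factor on the right and consider
$$F_{23}:\ M(s,t)\otimes M(u,v)\otimes M(a,b)\to M(s,t)\otimes M(a,v)\otimes M(u,b).$$
The subspace in which the third vector is $\vac$ is stable under $F_{23}$ and $H$. Restricting to it, we see from \eqref{F0} that $1\otimes Q(u)Q(a)^{-1}$ intertwines $H^{(u)}$ with $H^{(a)}$. In other words, the operator
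\begin{equation}\label{bH}
\mathbf H=(1\otimes Q(u))\,H^{(u)}\,(1\otimes Q(u))^{-1}
\end{equation}
does not depend on $u$.

Let $Q^{(u)}(z)$ be the Baxter polynomial of $M(s,t)\otimes M(u,v)$. By the above it does not depend on $s$. We define
\begin{equation}\label{X}
X_{t,v}(u)=Q^{(u)}(u)\,(1\otimes Q(u))^{-1}.
\end{equation}
This operator is lower triangular with diagonal part $Q(u)\otimes1$. Since $Q^{(u)}(z)$ commutes with $H^{(u)}$, we have
\begin{equation}\label{HX}
H^{(u)}X_{t,v}(u)=X_{t,v}(u)\,\mathbf H .
\end{equation}
It follows that $X_{t,v}(s)X_{t,v}(u)^{-1}$ intertwines $H^{(u)}$ with $H^{(s)}$ and has the diagonal part \eqref{F0}. So it coincides with $F$.

It remains to locate the poles. By \eqref{X} and \eqref{roots}, the denominators of $X_{t,v}(u)$ divide a product of factors $u^2-cv^2$. On the other hand, $H^{(u)}$ and $Q(u)$ are Laurent polynomials in $u$, and $\mathbf H$ does not involve $u$. Applying the recursion \eqref{rec} to \eqref{HX}, we find that the entries of $X_{t,v}(u)$ lie in $\C(t,v)[u^{\pm1}]$. These two statements together exclude all denominators other than monomials. We have proved the following.

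\begin{theorem}\label{T1}
For any quantum affine algebra and any node, the operator \eqref{X} is a Laurent polynomial in $u,t,v$. It is lower triangular with diagonal part $Q(u)\otimes1$, and
\begin{equation}\label{F}
F(s,t;u,v)=X_{t,v}(s)\,X_{t,v}(u)^{-1}.
\end{equation}
In particular, $F$ is regular whenever $u^2/t^2\notin\mathcal C$, and $F(s,t;s,v)=1$.
\end{theorem}

\section{Duality and factorization}

The second factor of the $R$-matrix must permute $t$ and $v$. We obtain it from $F$ by means of the anti-automorphism
\begin{equation}
\varrho(k_j)=k_j,\qquad \varrho(e_j)=\epsilon_jf_jk_j,\qquad \varrho(f_j)=\epsilon_j^{-1}k_j^{-1}e_j ,
\end{equation}
where $\epsilon_j=1$ for $j\ge1$ and $\epsilon_0$ is a constant to be chosen. It is an involution, it reverses the $\Z$-grading, and $\Delta\varrho=(\varrho\otimes\varrho)\Delta$. It makes the graded dual $V^\varrho$ of a module $V$ into a module, and $(V\otimes V')^\varrho=V^\varrho\otimes V'^\varrho$.

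By (a), the dual of $L(s,ps)$ is $L(s',ps')$ for some $s'$. Since $\varrho$ reverses the grading, $(ss')^2$ does not depend on $s$. We choose $\epsilon_0$ so that $s'=1/(ps)$. The module $L(s,p^ls)$ is the subquotient containing $\vac$ of the product of the modules $L(p^{k-1}s,p^ks)$, $1\le k\le l$. Multiplying the highest $\ell$-weights of their duals, we see that $M(s,t)^\varrho$ has the same highest $\ell$-weight as $M(1/t,1/s)$ whenever $t/s=p^l$. The coefficients of both $\ell$-weights are Laurent polynomials in $s,t$, so they agree for all $s,t$.

Hence there is a unique pairing of $M(1/t,1/s)$ with $M(s,t)$ which equals $1$ on the highest vectors and satisfies $\langle y\zeta,\xi\rangle=\langle\zeta,\varrho(y)\xi\rangle$ for $y\in U$. Its entries are Laurent polynomials in $t/s$, and it is nondegenerate on the simple quotients. We pair tensor products factor by factor.

For generic parameters let
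$$G(s,t;u,v):\ M(s,t)\otimes M(u,v)\to M(s,v)\otimes M(u,t)$$
be the normalized isomorphism. By uniqueness it is adjoint to an operator of Section 4:
\begin{equation}\label{G}
\langle\zeta,G(s,t;u,v)\,\xi\rangle=\langle F(v^{-1},s^{-1};t^{-1},u^{-1})\,\zeta,\xi\rangle .
\end{equation}
So $G$ is upper triangular, and $G(s,t;u,t)=1$. Uniqueness also gives
\begin{equation}\label{GF}
\R(s,t;u,v)=G(u,t;s,v)\,F(s,t;u,v).
\end{equation}
By Theorem \ref{T1} and \eqref{G}, both factors are regular at a generic point of each of the hypersurfaces $v=t$ and $u=s$. There we obtain two degenerations of the $R$-matrix,
\begin{equation}\label{deg}
\R(s,t;u,t)=F(s,t;u,t),\qquad \R(s,t;s,v)=G(s,t;s,v).
\end{equation}

We now show that each factor in \eqref{GF} essentially depends on only three parameters. There are two ways to map $M(a,b)\otimes M(s,t)\otimes M(u,v)$ to $M(s,b)\otimes M(a,v)\otimes M(u,t)$, and by uniqueness they agree:
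\begin{equation}\label{comm}
G_{23}(a,t;u,v)\,F_{12}(a,b;s,t)=F_{12}(a,b;s,v)\,G_{23}(s,t;u,v).
\end{equation}
Take the matrix element of \eqref{comm} between the vectors $\vac$ of the first factor. By \eqref{F0}, $F_{12}$ drops out. So \emph{$G$ does not depend on its first argument}.

Let $g(t,v)$ be the operator on $\M$ obtained as the matrix element of $G(s,t;u,v)$ between the vectors $\vac$ of the second factor. By \eqref{G} and \eqref{F0}, it is the map $M(s,t)\to M(s,v)$ adjoint to
$$Q(v^{-1})\,Q(t^{-1})^{-1}:\ M(v^{-1},s^{-1})\to M(t^{-1},s^{-1}).$$
This description shows that $g$ does not depend on $u$, that $g(t,t)=1$, and that $g(v,w)g(t,v)=g(t,w)$. It also shows that poles of $g$ can lie only on hypersurfaces where $s/t$ or $s/v$ is constant. But $g$ does not depend on $s$. So it is an invertible Laurent polynomial in $t,v$. Taking the matrix element of \eqref{comm} in the third factor, we get
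\begin{equation}\label{gF}
(1\otimes g(t,v))\,F(a,b;s,t)=F(a,b;s,v)\,(1\otimes g(t,v)).
\end{equation}

Let us change coordinates on every module $M(s,t)$ by the operator $g(t,1)$. In the new coordinates $G$ is still independent of its first argument, and by \eqref{gF} the operator $F$ is independent of its last argument. So in \eqref{GF} we can replace $G(u,t;s,v)$ by $G(s,t;s,v)$ and $F(s,t;u,v)$ by $F(s,t;u,t)$. Together with \eqref{deg}, this gives our main result.

\begin{theorem}\label{T2}
For any quantum affine algebra and any node, in the coordinates just defined,
\begin{equation}\label{fact}
\R(s,t;u,v)=\R(s,t;s,v)\,\R(s,t;u,t)
\end{equation}
as an identity of rational functions. The right factor is lower triangular and the left factor is upper triangular. In the original coordinates they are given by \eqref{deg}, \eqref{F} and \eqref{G}.
\end{theorem}

Finally, we specialize the weights, returning to the original coordinates. From \eqref{G} and \eqref{GF} we have
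\begin{equation}\label{elements}
\big\langle\zeta,\R(s,t;u,v)\,\xi\big\rangle=\big\langle F(v^{-1},u^{-1};t^{-1},s^{-1})\,\zeta,\;F(s,t;u,v)\,\xi\big\rangle .
\end{equation}
By Theorem \ref{T1}, the denominators on the right are products of factors $u^2-ct^2$ with $c\in\mathcal C$.

Consider the universal $R$-matrix of $U$, that is, the inverse quasi-$R$-matrix of \cite{Lu} multiplied by the Cartan factor and the permutation. Acting on $M(s,t)\otimes M(u,v)$ and normalized, it is a power series in $v/t$ whose coefficients are Laurent polynomials in the weights $t/s$ and $v/u$. It is an intertwiner, so it is the expansion of $\R$. The expansion of the right side of \eqref{elements} also has Laurent polynomial coefficients. We may therefore give the weights arbitrary nonzero values in \eqref{elements}.

The universal $R$-matrix is compatible with passing to quotient modules, and the pairing is nondegenerate on the simple quotients. Thus \emph{for all complex weights, formula \eqref{elements} gives the matrix elements of the normalized $R$-matrix of $L(s,t)\otimes L(u,v)$, and they are regular for $u^2/t^2\notin\mathcal C$.} This includes the finite-dimensional products $W_l\otimes W_m$. As in \cite{BM}, the sum over intermediate states is finite, but it is not confined to the finite-dimensional modules.

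\section{Symmetric tensors and cominuscule nodes}

In this section we make both factors explicit when all the modules $W_l$ are irreducible over $U_q(\g)$. We consider two such cases:
\begin{itemize}
\item[(i)] $U$ is untwisted and $i$ is cominuscule, that is, $\alpha_i$ enters the highest root with coefficient $1$ \cite{Ch};
\item[(ii)] $U$ is of type $A^{(2)}_{2n-1}$, $\g=sp_{2n}$ and $i=1$ \cite{H10}.
\end{itemize}
Together they include the symmetric tensor representations of all classical Lie algebras. In both cases $p=q_i$ and $\nu_i=1$.

By \eqref{stable}, $M(s,t)$ restricts to the generalized Verma module of $U_q(\g)$ with weight $\kappa=t/s$. This means that $\M$ is the quotient of the algebra generated by $f_1,\dots,f_n$ by the left ideal generated by the $f_j$ with $j\ne i$. Let $N$ and $K_j$ act on $\M[\beta]$ as $\beta_i$ and $q^{-(\alpha_j,\beta)}$, and put $N_1=N\otimes1$. Then $k_j=\kappa^{\delta_{ij}}K_j$.

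We write the Baxter polynomial of $M(s,t)$ as $Q(z)=z^N\,\Pi(t^2/z^2)$. The polynomial $\Pi$ does not depend on $s$ and $t$. It commutes with the Levi subalgebra generated by the $e_j,f_j$ with $j\ne i$ and by all $k_j$. By \eqref{tau}, the unique normalized map from the module of weight $\kappa_1$ to the module of generic weight $\kappa_2$ which commutes with $e_1,\dots,e_n$ is
\begin{equation}\label{tau2}
(\kappa_2/\kappa_1)^N\;\Pi(\kappa_1^2)\,\Pi(\kappa_2^2)^{-1}.
\end{equation}

Let us compute $\Pi$, using the notation $(x;b)_m=\prod_{j=0}^{m-1}(1-xb^j)$. In case (i), the space $\M$ has the character of the polynomial algebra of a Hermitian symmetric space. Under the Levi subalgebra it is therefore a multiplicity-free sum of components $\M_\bm$, labelled by partitions $\bm=(m_1,\dots,m_r)$, with $N=|\bm|$ on $\M_\bm$ \cite{FK}. The rank $r$ and the root multiplicity $a$ are as follows.
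$$
\begin{array}{c|ccccccc}
(\g,i)&(A_n,i)&(B_n,1)&(D_n,1)&(C_n,n)&(D_n,\text{spin})&E_6&E_7\\ \hline
r&\min(i,n+1-i)&2&2&n&\lfloor n/2\rfloor&2&3\\
a&2&2n-3&2n-4&1&4&6&8
\end{array}
$$
The $\ell$-weights of $W_l$ are obtained from the highest one by dividing by simple $\ell$-roots $A_{j,x}$ with $x\in t^2q^{\Z}$ \cite{FM}. Each root $A_{i,x}$ contributes a factor $z-x/z$ to $Q(z)$, and the other roots contribute nothing. Hence $\Pi(x)$ acts on $\M_\bm$ by a scalar $\prod_{k=1}^{|\bm|}(1-q_i^{2n_k}x)$ with rational numbers $n_k$.

Take $\kappa_1=q_i^l$ and $\kappa_2=q_i^{l'}$, where $l,l'$ are large integers. In a PBW basis the map \eqref{tau2} has entries in $\mathbb Q(q)$. They are regular at $q=1$, because the classical contravariant form of weight $l'$ is nondegenerate at the given depth. The value at $q=1$ is the ratio of the classical contravariant forms of weights $l$ and $l'$. By the theorem of Faraut and Kor\'anyi \cite{FK}, the classical form on the component $\bm$ depends on $l$ only through the factor
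$$\prod_{k=1}^r\prod_{j=0}^{m_k-1}\big(l+(k-1)a/2-j\big).$$
On the other hand, \eqref{tau2} tends to $\prod_k(l+n_k)/(l'+n_k)$. This determines the $n_k$, and we find
\begin{equation}\label{Pi1}
\Pi(x)\big|_{\M_\bm}=\prod_{k=1}^r\big(x\,q_i^{(k-1)a};\,q_i^{-2}\big)_{m_k}.
\end{equation}

In case (ii), the $\ell$-weights of $W_l$ are those of the $l$-th symmetric tensor representation of $U_q(\widehat{sl_{2n}})$, with $A_{2n-1,x}$ read as $A_{1,-x}$ \cite{H10}. The monomial with exponents $(b_1,\dots,b_{2n})$ contains the inverse roots $A_{j,x}^{-1}$ with $x=t^2q^{j-1-2k}$ and $0\le k<b_{j+1}+\dots+b_{2n}$. Put $m_1=b_2+\dots+b_{2n}$ and $m_2=b_{2n}$. The monomials with given $\bm=(m_1,m_2)$ have $N=m_1+m_2$ and account for the symmetric tensors of rank $m_1-m_2$ of $sp_{2n-2}$. On this component
\begin{equation}\label{Pi2}
\Pi(x)\big|_{\M_\bm}=(x;q^{-2})_{m_1}\,(-x\,q^{2n-2};q^{-2})_{m_2}.
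\end{equation}

We also need two operators on $\M\otimes\M$ which contain no parameters. The quasi-$R$-matrix of $U_q(\g)$ is an ordered product of $q$-exponentials over the positive roots \cite[Ch.~7, 8]{Ja},
\begin{equation}\label{Theta}
\Theta=\prod_{\gamma>0}\ \sum_{k\ge0}(-1)^kq_\gamma^{-k(k-1)/2}\,\frac{(q_\gamma-q_\gamma^{-1})^k}{[k]_{q_\gamma}!}\,f_\gamma^k\otimes e_\gamma^k .
\end{equation}
It satisfies $\Delta(f_j)\,\Theta=\Theta\,(f_j\otimes k_j+1\otimes f_j)$. On a module of weight $\kappa$, the operator $\kappa e_i$ has a limit $\partial$ as $\kappa\to0$. This limit is the $q$-derivative defined by
$$\partial\vac=0,\qquad [\partial,f_j]=-\delta_{ij}\,\frac{K_i^{-1}}{q_i-q_i^{-1}} .$$
Let $E$ be the operator \eqref{Theta} with $e_i$ replaced by $\partial$. Let $\bar E$ be obtained from $E$ by the substitution $q\to q^{-1}$ in a basis of monomials in the $f_j$. We put
\begin{equation}
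E'=C\,\mathcal P\,\bar E\,\mathcal P\,C^{-1},
\end{equation}
where $\mathcal P$ is the permutation and $C=q^{(\beta,\beta')}$ on $\M[\beta]\otimes\M[\beta']$. Note that $E$ is the identity on $\M\otimes\vac$ and $E'$ is the identity on $\vac\otimes\M$.

Put $\mathbf f_j=f_j\otimes K_j^{-1}+1\otimes f_j$. If the second factor has weight $\kappa$, then $\kappa^{N_1}\Delta(f_j)\,\kappa^{-N_1}=\mathbf f_j$. Conjugating the relation for $\Theta$ by $\kappa^{N_1}$ and letting $\kappa\to0$, we obtain
\begin{equation}\label{Ef}
E^{-1}\mathbf f_i\,E=1\otimes f_i,\qquad E^{-1}\mathbf f_j\,E=f_j\otimes K_j+1\otimes f_j\quad(j\ne i).
\end{equation}
Now we invert $q$, permute the factors and conjugate by $C$. This gives
\begin{equation}\label{Ef2}
E'^{-1}\mathbf f_i\,E'=f_i\otimes K_i^{-1},\qquad E'^{-1}\mathbf f_j\,E'=f_j\otimes K_j^{-1}+K_j^{-2}\otimes f_j\quad(j\ne i).
\end{equation}

The operator $F^\circ=(v/s)^{N_1}F(s,t;u,v)\,(u/v)^{N_1}$ commutes with all $\mathbf f_j$. By \eqref{F0}, on $\M\otimes\vac$ it coincides with $D\otimes1$, where $D=\Pi(t^2/s^2)\,\Pi(t^2/u^2)^{-1}$. Thus $E^{-1}F^\circ E$ and $D\otimes1$ agree on $\M\otimes\vac$, and both commute with the right sides of \eqref{Ef}. By induction on the depth of the second factor, these right sides generate $\M\otimes\M$ from $\M\otimes\vac$. Therefore
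\begin{equation}\label{Fo}
F^\circ=E\,(D\otimes1)\,E^{-1}.
\end{equation}

Similarly, $G^\circ=(t/s)^{N_1}G(u,t;s,v)\,(s/v)^{N_1}$ commutes with all $\mathbf f_j$. By \eqref{G} and \eqref{F0} it acts on $\vac\otimes\M$ as $1\otimes D'$, where $D':M(s,v)\to M(s,t)$ is adjoint to the identity map of $\M$. So $D'$ is normalized and commutes with the operators $\varrho(f_j)=k_j^{-1}e_j$, $j\ge1$. Comparing with \eqref{tau2}, we get $D'=(t/v)^{2N}\,\Pi(v^2/s^2)\,\Pi(t^2/s^2)^{-1}$. The previous argument, with \eqref{Ef2} in place of \eqref{Ef}, gives $G^\circ=E'(1\otimes D')E'^{-1}$. Substituting both factors into \eqref{GF}, we arrive at the following formula.

\begin{theorem}\label{T3}
In cases {\rm(i)} and {\rm(ii)}, in the coordinates of Section 3,
\begin{equation}\label{closed}
\R(s,t;u,v)=\Big(\frac st\Big)^{N_1}E'\left[1\otimes\Big(\frac tv\Big)^{2N}\frac{\Pi(v^2/s^2)}{\Pi(t^2/s^2)}\right]E'^{-1}\;
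E\left[\frac{\Pi(t^2/s^2)}{\Pi(t^2/u^2)}\otimes1\right]E^{-1}\Big(\frac vu\Big)^{N_1},
\end{equation}
where $\Pi$ is given by \eqref{Pi1} or \eqref{Pi2}.
\end{theorem}

All series in \eqref{closed} terminate on each weight space. For $t/s=q_i^l$, the maximal submodule $\ker\Pi(q_i^{2l})$ is the sum of the $\M_\bm$ with $m_1>l$. These are the only components on which the denominator $\Pi(t^2/s^2)$ vanishes. The operator $E'$ acts on the second factor through the $f_j$ and $K_j$, so it preserves this submodule. Hence, to obtain the $R$-matrix of $W_l\otimes W_m$, one omits these components in the first bracket of \eqref{closed} and projects the result to $W_m\otimes W_l$.

\section{Comparison with other results}

For $U_q(\widehat{sl_n})$ and $i=1$, the two factors in \eqref{fact} are the $R$-matrices at the two special points studied in \cite{KMMO,BM}, where their entries were found as products. Up to conventions, Theorem \ref{T2} is then the factorization in Section 5 of \cite{BM}. For $n=2$, formula \eqref{Fo} is a $q$-analogue of Derkachov's operator \cite{Der}, which is a ratio of gamma functions conjugated by a translation.

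As a check, let us recover the spectral decomposition from \eqref{closed}. Take equal generic weights $t/s=v/u=\kappa$ and put $\lambda=t/v$. Over $U_q(\g)$ the tensor product splits into simple modules labelled by $\bm$, with the same weight multiplicities as $\M_\bm\otimes\M$. The $R$-matrix acts on each of them by a scalar $\rho_\bm$. Since $E$ and $E'$ are unitriangular, \eqref{closed} gives the determinant of $\R$ on each weight space. By induction on the depth we obtain
\begin{equation}
\rho_\bm=\lambda^{2|\bm|}\,\frac{\Pi(\kappa^2\lambda^{-2})}{\Pi(\kappa^2\lambda^{2})}\bigg|_{\M_\bm}.
\end{equation}
Eigenvalues of this form are known from the tensor product graph method \cite{DGZ,DGZ2}. For the vector representation, where $\kappa=q_i$, we get
$$\rho_{(1,0)}=\frac{\lambda^2-q_i^2}{1-q_i^2\lambda^2},\qquad \rho_{(1,1)}=\rho_{(1,0)}\,\frac{\lambda^2-\chi}{1-\chi\lambda^2}.$$
Here $\chi$ equals $q_i^{2n-1}$, $q^{2n-2}$ and $-q^{2n}$ for $B_n^{(1)}$, $D_n^{(1)}$ and $A^{(2)}_{2n-1}$ respectively. These are the eigenvalues of Jimbo's $R$-matrices \cite{Ji}.

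For untwisted algebras, the polynomiality of $X$ in Theorem \ref{T1} is a counterpart of Zhang's theorem on Theta series \cite{Z2}. Our proof is different and also covers twisted algebras. Theta series have been written as finite products of $q$-exponentials for $U_q(\widehat{sl_2})$ and $U_q(\widehat{sl_3})$ \cite{Mi}. In \cite{Z3} they are used to compute the outer factors of the Gauss decomposition of the universal $R$-matrix. That decomposition has three factors and differs from \eqref{fact}, in which both factors are intertwiners.

\section{Conclusion}

We have shown that the factorization of \cite{BM} holds for Kirillov--Reshetikhin modules at any node of any quantum affine algebra, with arbitrary complex weights. The two factors are degenerate $R$-matrices, and both are expressed through the Baxter polynomials of tensor products. The same formula, in the form \eqref{elements}, gives the $R$-matrices of the finite-dimensional modules.

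The closed formula \eqref{closed} has been obtained only in the cases of Section 6. At the other nodes the operator $X$ is given by \eqref{X}, or by the finite recursion \eqref{rec}, and we do not know a product formula for it. Our method also requires the two modules to belong to the same node, since otherwise there are no parameters to permute. We have not considered the stochastic properties of these $R$-matrices.

\end{document}
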